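\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\I}{{\rm i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\white}{\text{\textup{white}}}
\newcommand{\rotat}{\text{\textup{rotat}}}
\newcommand{\Exp}{\operatorname{Exp}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\One}{\mathbf1}
\newcommand{\Ex}{\mathbb E\,}
\newcommand{\C}{\mathbb C}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}

\begin{document}

\title{Rotations do not extend to the Arveson system of Warren's noise:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

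\begin{abstract}
By a theorem of Tsirelson, no nontrivial rotation of the Arveson system of
white noise extends to the system of Warren's noise. We give a short
self-contained proof. Passing to two copies of the white noise reduces the
analytic difficulty to the fact that three half-planes cover the plane.
\end{abstract}

\section*{Introduction}

\smallskip
\noindent
\parbox[t]{6.4cm}{\small\textit{\dots as yet we lack a clear understanding of
how to assemble $E$ out of its type $I$ part $E_I$ and perhaps other data.}\\
\mbox{}\hfill W.~Arveson \cite{Ar02}}\hfill
\parbox[t]{6.6cm}{\small\textit{\dots we are treating $W\rho$ as a wave
function in ordinary quantum mechanics on a $2n$-dimensional configuration
space.}\\
\mbox{}\hfill N.~Dias, M.~de Gosson, J.~Prata \cite{DGP}}

\bigskip

Warren's noise of splitting \cite{Wa} gives an Arveson system of type
$I\!I_1$, whose classical part is the system of the white noise \cite{Ts04}.
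The classical part has a circle of automorphisms, called rotations. Tsirelson
\cite[Th.~4.1]{Ts06a} proved that none of them, except for the identity,
extends to the whole system. (For other type $I\!I_1$ systems with few
automorphisms see \cite{MP}, \cite{Ts08}.) The difficult step is an inequality
for three noncommuting operators. It is proved in a separate paper
\cite{Ts06b} by calculating a Weyl symbol, estimating a Hilbert--Schmidt norm
and applying the theorem of F.~and M.~Riesz. Later proofs of the inequality
give good constants, either from bounds on integrals of Wigner functions over
wedges or by evaluating that norm exactly; see \cite{ZS} and references
therein.

The proof given here needs none of this analysis, and no unbounded operators
or commutation relations. On two copies of the white noise, a rotation turns
into an ordinary rotation of a planar Brownian path, and the inequality
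follows by a union bound (Sect.~\ref{sect2}). The first superchaos and the
operator algebras of \cite[Sect.~3]{Ts06a} are not needed either; it suffices
to locate the last sign on which a function depends (Sect.~\ref{sect3}). We
keep Tsirelson's plan \cite[Sect.~4]{Ts06a}: given an extension $\theta$, test
the three vectors $f$, $\theta f$, $\theta^{-1}f$ by the Brownian increment
that follows a local minimum, the time being rounded to a grid. No result of
\cite{Ts06a} or \cite{Ts06b} is assumed.

\section{Rotations of the type $I_1$ system}\label{sect1}

Let $B$ be the standard Brownian motion, and $H_t^\white$ the complex Hilbert
space of square integrable functions of its path on $[0,t]$. Independence of
increments gives $H_{s+t}^\white=H_s^\white\otimes H_t^\white$. For complex
$g\in L_2(0,t)$ put
\[
\Exp(g)=\exp\Bigl(\int_0^t g\,\D B-\frac12\int_0^t g^2\,\D s\Bigr) \, .
\]
It is classical that these vectors span a dense subspace of $H_t^\white$ and
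satisfy $\ip{\Exp(g)}{\Exp(h)}=\exp\ip gh$. Hence, for $U\in\C$ with $|U|=1$,
the formula
\[
R_t^U\Exp(g)=\Exp(Ug)
\]
defines a unitary operator on $H_t^\white$. The relations
\[
R_{s+t}^U=R_s^U\otimes R_t^U \, , \qquad
R_t^{U}R_t^{U'}=R_t^{UU'} \, , \qquad
\overline{R_t^Uf}=R_t^{\overline U}\,\overline f
\]
are immediate on exponential vectors, and therefore hold in general. The
family $R^U=(R_t^U)_{t>0}$ is the \emph{rotation} by $U$ (see
\cite[Sect.~3.8]{Ar}); in \cite{Ts06a} it is denoted by $\theta^{\rotat(U)}$.

\section{An inequality related to planar Brownian motion}\label{sect2}

In this section $t>0$ is fixed, and $R^U$ stands for $R_t^U$. Let $N$ be the
projection on $H_t^\white$ that multiplies by the indicator of the event
$B_t\le0$. We write $\Ex(\xi;A)$ for the integral of $\xi$ over an event $A$.

\begin{theorem}\label{ineq}
Let $|U|=1$ and $\Re U\le0$. Then for all $f\in H_t^\white$,
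\[
\|Nf\|^2+\|NR^Uf\|^2+\|NR^{\overline U}f\|^2\ge\tfrac12\|f\|^2 \, .
\]
\end{theorem}

\begin{proof}
We treat $H_t^\white\otimes H_t^\white$ as the space of square integrable
functions of a planar Brownian path $Z=X+\I Y$ on $[0,t]$. The processes
$X'=(X+Y)/\sqrt2$ and $Y'=(X-Y)/\sqrt2$ are again independent Brownian
motions, so the substitution $(SF)(X,Y)=F(X',Y')$ is unitary. Put
\[
V=(\One\otimes R^{\I})\,S \, , \qquad
G_f=V(f\otimes\overline f) \, ,
\]
where $\One$ is the identity operator. We may assume that $\|f\|=1$; then
$\Ex|G_f|^2=1$.

First, rotating $f$ amounts to rotating the path $Z$. Indeed,
\begin{align*}
V\bigl(\Exp(g)\otimes\Exp(h)\bigr)
&=\Exp\Bigl(\frac{g+h}{\sqrt2}\Bigr)\otimes
  \Exp\Bigl(\I\,\frac{g-h}{\sqrt2}\Bigr)\\
&=\exp\Bigl(\frac1{\sqrt2}\int g\,\D Z+\frac1{\sqrt2}\int h\,\D\overline Z
  -\int gh\,\D s\Bigr) \, .
\end{align*}
For $|w|=1$, replacing $(g,h)$ with $(wg,\overline wh)$ in the last expression
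has the same effect as replacing $Z$ with $wZ$, which is a measure preserving
substitution. By linearity and continuity,
$\bigl(V(R^w\otimes R^{\overline w})F\bigr)(Z)=(VF)(wZ)$ for all $F$. Taking
$F=f\otimes\overline f$ we get
\begin{equation}\label{cov}
G_{R^wf}(Z)=G_f(wZ) \, .
\end{equation}

Second, $N\otimes\One$ commutes with the unitary operator $\One\otimes R^\I$,
whence
\begin{equation}\label{half}
\begin{aligned}
\Ex\bigl(|G_f|^2;\,\Re Z_t\le0\bigr)
&=\|(N\otimes\One)S(f\otimes\overline f)\|^2\\
&=\Ex\bigl(|f(X')|^2\,|f(Y')|^2;\,X'_t+Y'_t\le0\bigr)\le2\|Nf\|^2 \, ;
\end{aligned}
\end{equation}
the inequality holds because $X'_t+Y'_t\le0$ forces $X'_t\le0$ or $Y'_t\le0$.

We apply \eqref{half} to $R^wf$ and use \eqref{cov} and the rotation
invariance of the law of $Z$:
\[
\Ex\bigl(|G_f|^2;\,\Re(\overline wZ_t)\le0\bigr)\le2\|NR^wf\|^2 \, .
\]
The three half-planes $\{z:\Re(\overline wz)\le0\}$ for $w=1,U,\overline U$
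cover $\C$, since $\Re(\overline Uz)+\Re(Uz)=2(\Re U)(\Re z)$ and $\Re U\le0$.
Thus, the left-hand sides for these three $w$ add up to at least
$\Ex|G_f|^2=1$.
\end{proof}

The function $G_f$ is the Wigner function of $f$ in Gaussian coordinates; the
unitarity of $V$ is Moyal's identity, and \eqref{cov} is the usual covariance
\cite[Chapters 1, 4]{Fo}. The squared Wigner function is treated as a
probability density in \cite{DGP}, and the two-copy construction appears in
quantum optics, see \cite[Appendix~B]{Ga}. What appears to be new is its use
for Tsirelson's inequality. The constant $\frac12$ is not optimal \cite{ZS},
but any positive constant will do.

\section{The last sign in the type $I\!I_1$ system}\label{sect3}

Almost surely, the local minimizers of $B$ in $(0,t)$ are all strict and form
a countably infinite set; they admit a measurable enumeration
$\tau_1,\tau_2,\dots$ without repetitions. Warren's noise on $[0,t]$ consists
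of the path and of signs $\eta(\tau_k)=\pm1$ placed at these points; the signs
are symmetric, mutually independent, and independent of the path. Let
$H_t\supset H_t^\white$ be the corresponding $L_2$ space. Cutting the path,
with its signs, at time $s$ gives $H_{s+t}=H_s\otimes H_t$, in agreement with
the factorization of Sect.~\ref{sect1}. This is the Arveson system of Warren's
noise. Its \emph{automorphism} is a family of unitary operators $\theta_t$ on
$H_t$ such that $\theta_{s+t}=\theta_s\otimes\theta_t$. (Measurability in $t$
is also required, but will not be used.)

From now on we work on the time interval $[0,2]$. By a \emph{monomial} we mean
a function
\[
f=g\prod_{k\in K}\eta(\tau_k) \, , \qquad g\in H_2^\white \, , \quad
K \text{ finite} \, .
\]
Monomials span a dense subspace of $H_2$ (the Walsh expansion). The last sign
of such $f$ is placed at the random time $\si=\max_{k\in K}\tau_k$; we put
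$\si=0$ if $K$ is empty.

For $t\in[0,1]$ let $E_t$ be the orthogonal projection of $H_2$ onto
$H_t\otimes H_{2-t}^\white$ (onto $H_2^\white$, if $t=0$). It averages over
the signs placed after $t$. Thus, for a monomial,
\begin{equation}\label{last}
E_tf=\One_{\{\si\le t\}}\,f \, .
\end{equation}
We see that the projections $E_t$ increase with $t$ and commute with
multiplication by bounded functions of $B$. Also $E_1\ne E_0$, since
$H_1\ne H_1^\white$.

For $\de\in(0,1)$ let $N_{t,\de}$ be the multiplication by the indicator of
the event $B_{t+\de}\le B_t$. For $n=1,2,\dots$ we define
\[
D_{n,k}=E_{k/n}-E_{(k-1)/n} \, , \qquad
T_{n,\de}=\sum_{k=1}^nN_{k/n,\de}\,D_{n,k} \, .
\]
The projections $D_{n,1},\dots,D_{n,n}$ are mutually orthogonal and commute
with all $N_{t,\de}$. Therefore, for every $f\in H_2$,
\begin{equation}\label{pyth}
\|T_{n,\de}f\|^2=\sum_{k=1}^n\|N_{k/n,\de}\,D_{n,k}f\|^2\le\|f\|^2 \, .
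\end{equation}

\begin{lemma}\label{small}
$\limsup_{n\to\infty}\|T_{n,\de}f\|\to0$ as $\de\to0+$, for every $f\in H_2$.
\end{lemma}

\begin{proof}
By \eqref{pyth}, the vectors having this property form a closed linear
subspace, so we may assume that $f$ is a monomial. Put
$\si_n=\lceil n\si\rceil/n$. By \eqref{last},
\[
\|T_{n,\de}f\|^2
=\Ex\bigl(|f|^2;\,0<\si\le1,\ B_{\si_n+\de}\le B_{\si_n}\bigr) \, .
\]
Continuity of paths and Fatou's lemma give
\[
\limsup_{n\to\infty}\|T_{n,\de}f\|^2
\le\Ex\bigl(|f|^2;\,0<\si\le1,\ B_{\si+\de}\le B_\si\bigr) \, .
\]
If $\si>0$ then $\si$ is a strict local minimizer, that is, in particular,
$B_{\si+\de}>B_\si$ for all small $\de$. By dominated convergence, the
right-hand side tends to $0$ as $\de\to0+$.
\end{proof}

\section{Main result}\label{sect4}

\begin{theorem}[Tsirelson]\label{main}
Let $0<\al<2\pi$. No automorphism of $(H_t)_t$ coincides on $(H_t^\white)_t$
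with the rotation by $U=\E^{\I\al}$.
\end{theorem}

\begin{proof}
Suppose that $\theta$ is such an automorphism. Its power $\theta^m$ extends
the rotation by $U^m$, and $\Re U^m\le0$ for some $m$, since $U\ne1$. So we
may assume that $\Re U\le0$. The unitary operator
$\theta_2=\theta_t\otimes\theta_{2-t}$ maps $H_t\otimes H_{2-t}^\white$ onto
itself, and $H_2^\white$ onto itself. Hence it commutes with all $E_t$, and
with all $D_{n,k}$.

Let $t\in(0,1]$ and $\de\in(0,1)$. On the subspace
$H_t\otimes H_{2-t}^\white=H_t\otimes H_\de^\white\otimes H_{2-t-\de}^\white$
we have
\[
\theta_2=\theta_t\otimes R_\de^U\otimes R_{2-t-\de}^U \, , \qquad
N_{t,\de}=\One\otimes N\otimes\One \, ,
\]
where $N$ is the projection of Sect.~\ref{sect2} on $H_\de^\white$. Thus, on
this subspace,
\begin{equation}\label{lower}
\sum_{j=-1}^1\theta_2^{-j}\,N_{t,\de}\,\theta_2^j
=\One\otimes\Bigl(\sum_{j=-1}^1(R_\de^U)^{-j}\,N\,(R_\de^U)^j\Bigr)\otimes\One
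\ge\tfrac12\,\One
\end{equation}
by Theorem \ref{ineq}.

We choose $f\ne0$ in the range of $E_1-E_0=\sum_kD_{n,k}$. The vector
$D_{n,k}f$ belongs to the subspace above for $t=k/n$. Using \eqref{pyth} and
then \eqref{lower} we get, for all $n$ and $\de$,
\[
\sum_{j=-1}^1\|T_{n,\de}\,\theta_2^jf\|^2
=\sum_{k=1}^n\sum_{j=-1}^1\|N_{k/n,\de}\,\theta_2^j\,D_{n,k}f\|^2
\ge\frac12\sum_{k=1}^n\|D_{n,k}f\|^2=\frac12\|f\|^2 \, .
\]
But by Lemma \ref{small}, applied to $\theta_2^{-1}f$, $f$ and $\theta_2f$,
the left-hand side is arbitrarily small when $\de$ is taken small and then $n$
large. This is a contradiction.
\end{proof}

\end{document}
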